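\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bT}{\mathbf T}
\newcommand{\HH}{\mathfrak H}
\newcommand{\GL}{\mathrm{GL}_2^+(\R)}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{prop}{Proposition}

\begin{document}
\title[Maass wave forms and geodesic rays]{Hecke eigenvalues of Maass wave forms
and integrals along geodesic rays.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kiming states that a system of Hecke eigenvalues belonging to a Maass form on $\Gamma_1(N)$ with
eigenvalue $1/4-\lambda^2$ either is algebraic over $\Q(\lambda,\sqrt n,n^{\lambda/2}\mid n\in\N)$, or occurs in the
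first cohomology of one of a sequence of modules $W_{\lambda,m}$ of functions on the circle.

We give a short proof in which the cohomology class is written down by integrating the form along geodesic rays. It
needs no Poisson transform, no distributions and no lifting of eigenvalues, and it shows that one can take $m\le 2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $N\in\N$ and $\lambda\in\C$. We write $\Gamma:=\Gamma_1(N)$ and $\bT:=\R/\pi\Z$, and reserve the letter $p$ for
primes not dividing $N$. The space $M_\lambda(N)$ of Maass forms consists of the smooth $\Gamma$-invariant functions
$g(x+iy)$ on the upper half plane $\HH$ that are $O(y^d+y^{-d})$ for some $d$ and satisfy
\begin{equation}\label{laplace}
-y^2(\partial_x^2+\partial_y^2)\,g=(1/4-\lambda^2)\,g .
\end{equation}

For $\gamma\in\GL$ put $g|\gamma:=(\det\gamma)^{-1/2}\,g\circ\gamma$. Let $\Delta_1(N)$ be the semigroup of integral
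matrices in $\GL$ whose first column is congruent to $\binom10$ modulo $N$. If $M$ is a right $\Delta_1(N)$-module,
the Hecke operator $T_p$ acts on $M^\Gamma$ by
$$
v|T_p:=\sum_\ell v|\alpha_\ell,\qquad\text{where}\quad
\Gamma\begin{pmatrix}1&0\\0&p\end{pmatrix}\Gamma=\bigsqcup_\ell\Gamma\alpha_\ell ,
$$
and it also acts on $H^1(\Gamma,M)$. In particular it acts on $M_\lambda(N)$. A system $\Phi=(\nu_p\mid p\nmid N)$
\emph{occurs} in one of these spaces if the space contains a $v\neq0$ with $v|T_p=\nu_pv$ for all $p$. Finally, for
$\mu\in\C$ put
$$
F_\mu:=\Q(\mu,\sqrt n,n^{\mu/2}\mid n\in\N).
$$

Motivated by the conjecture that the Hecke eigenvalues in $M_0(N)$ are algebraic, Kiming \cite[Theorem 1]{K} obtained
the following dichotomy: a system occurring in $M_\lambda(N)$ is algebraic over $F_\lambda$, or it occurs in
$H^1(\Gamma,W_{\lambda,m})$ for some $m\in\N$. Here $W_{\lambda,m}$ is a space of functions on $\bT$ with a principal
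series action. His proof passes to distributions on $\bT$ by Helgason's isomorphism and represents these by tuples of
continuous functions. It then lifts the group action to the tuples, studies the invariant tuples, and descends through
a filtration with the lifting lemma of Ash and Stevens \cite{AS}. We know of no other proof in the literature.
\smallskip

Our argument runs as follows. If the eigenform $g$ is not cuspidal, its constant terms give the first alternative. If
it is cuspidal, we integrate it against an exponentially decreasing weight along the geodesic ray from $i$ to the
boundary point $\cot\theta$. The resulting function of $\theta$ is continuous but not $C^1$. Applying an element of
$\Gamma$ amounts to moving the initial point of the rays. Since two rays with the same end point approach each other
exponentially fast, this changes the function by a $C^1$ function. These changes, or those of a first derivative with
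respect to the initial point, form the required cocycle.

Related integrals have been used before. Drappeau and Nordentoft \cite{DN} integrate Maass forms along vertical
geodesics and prove that the failure of modularity is H\"older continuous. Pastor \cite{P}, extending work of Chamizo,
Petrykiewicz and Ruiz-Cabello, shows that suitable fractional integrals of holomorphic forms are not $C^1$ but are
modular up to a $C^1$ error. Miller and Schmid \cite{MS} prove non-differentiability for antiderivatives of the boundary
distributions of Maass forms. That a derivative along horocycles shifts the parameter by one is familiar from the
theory of resonances of the geodesic flow \cite{DFG}. The cocycles of Bruggeman, Lewis and Zagier \cite{BLZ} belong to
the principal series of the form itself, which in the notation below is the case $\mu=\pm2\lambda$, $m=0$.
\smallskip

Two points in \cite{K} affect how the theorem should be stated. First, the Poisson kernel used there has eigenvalue
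$(1-\lambda^2)/4$. Thus the statement in \cite{K} attaches the parameter $\mu=\lambda$ to $M_\lambda(N)$, while the
proof attaches $\mu=2\lambda$. We treat both. Secondly, the space underlying $W_{\lambda,m}$ is defined in \cite{K} by
a condition on Fourier coefficients which the group action does not preserve (see the remarks at the end). It has to be
shrunk or enlarged to a module. We prove the theorem for all \emph{admissible} spaces (Definition \ref{d1}), which
covers both choices.

\begin{thm}\label{t1}
Let $\Phi=(\nu_p\mid p\nmid N)$ occur in $M_\lambda(N)$, let $\mu\in\{\lambda,2\lambda\}$, and let $W$ be an
admissible space. Then at least one of the following holds.

$(1)$ All $\nu_p$ are algebraic over $F_\mu$.

$(2)$ $\Phi$ occurs in $H^1(\Gamma,W_{\mu,m})$ for $m=1$ or $m=2$.
\end{thm}

\section{}\label{s2}

We first introduce the modules and dispose of the forms that are not cuspidal. We then construct two functions on
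$\bT$, show that the first is not $C^1$, and deduce Theorem \ref{t1}. The results quoted without proof are the interior
estimates for elliptic equations and the textbook facts listed at the end of \ref{2.2}.

\subsection{}\label{2.1}
Put $e_\theta:=\binom{\cos\theta}{\sin\theta}$. For $\gamma\in\GL$ and $\theta\in\bT$, define $j(\gamma,\theta)>0$ and
$\gamma.\theta\in\bT$ by $\gamma e_\theta=\pm j(\gamma,\theta)\,e_{\gamma.\theta}$. For $\mu\in\C$ and $m\in\N$, let
$C_{\mu,m}$ be the space of continuous functions on $\bT$ with the right action of \cite[Definition 3]{K}:
$$
(f|_{\mu,m}\gamma)(\theta):=(\det\gamma)^{-m-\mu/2}\,j(\gamma,\theta)^{2m-1+\mu}\,f(\gamma.\theta).
$$

\begin{dfn}\label{d1}
A vector space $W$ with $C^2(\bT)\subseteq W\subseteq C^1(\bT)$ is \emph{admissible} if it is stable under
multiplication by smooth functions and under $f\mapsto f\circ\gamma$ for $\gamma\in\Delta_1(N)$. We then write
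$W_{\mu,m}$ for $W$ regarded as a $\Delta_1(N)$-submodule of $C_{\mu,m}$.
\end{dfn}

The space used in \cite{K} is
$$
A:=\Big\{\sum_{n\in\Z}a_ne^{2in\theta}\ \Big|\ \sum_{n\in\Z}|n||a_n|<\infty\Big\}
$$
(for the range of summation, see the proof of Proposition 2\,(3) there). It is an algebra lying between $C^2(\bT)$ and
$C^1(\bT)$, so the only requirement it lacks is stability under the action. Hence the largest $\GL$-module contained
in $A$, namely $\{f\mid f\circ\gamma\in A\text{ for all }\gamma\}$, is admissible. So is the smallest one containing
$A$, namely the span of the $f\circ\gamma$ with $f\in A$, and so is $C^1(\bT)$.

\begin{lem}\label{l1}
If $W$ is admissible and $\re\mu>-1$, the connecting map
$$
\delta\colon(C_{\mu,m}/W_{\mu,m})^\Gamma\longrightarrow H^1(\Gamma,W_{\mu,m})
$$
commutes with every $T_p$ and is injective.
\end{lem}

\begin{proof}
For $\gamma\in\Gamma$ write $\alpha_\ell\gamma=\tau_\ell(\gamma)\alpha_{\ell'}$, where $\tau_\ell(\gamma)\in\Gamma$ and
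$\ell\mapsto\ell'$ is a permutation. By definition, $T_p$ sends a homogeneous cocycle $c(\gamma_0,\gamma_1)$ to
$\sum_\ell c(\tau_\ell(\gamma_0),\tau_\ell(\gamma_1))|\alpha_\ell$, and $\delta$ sends the class of $f$ to that of
$f|\gamma_1^{-1}-f|\gamma_0^{-1}$. The two commute because
$\tau_\ell(\gamma)^{-1}\alpha_\ell=\alpha_{\ell'}\gamma^{-1}$.

The kernel of $\delta$ is the image of $C_{\mu,m}^\Gamma$. Let $f\in C_{\mu,m}^\Gamma$ and let $\cot\theta$ be
irrational. By Euclid's algorithm the orbit $\SL e_\theta$ contains arbitrarily short vectors. So does
$\Gamma e_\theta$, since $\Gamma$ has finite index. As
$$
|f(\theta)|\le j(\gamma,\theta)^{2m-1+\re\mu}\,\sup|f|\qquad(\gamma\in\Gamma)
$$
and the exponent is positive, $f(\theta)=0$. By continuity $f=0$.
\end{proof}

\subsection{}\label{2.2}
Let $g\in M_\lambda(N)$ and $\sigma\in\SL$. The function $x\mapsto g(\sigma(x+iy))$ has period $N$. Its mean value
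$c_\sigma(y)$ depends only on the coset $\Gamma\sigma$. We call $g$ a \emph{cusp form} if all $c_\sigma$ vanish. The
following is the usual computation with constant terms.

\begin{prop}\label{p1}
If $g\in M_\lambda(N)$ is not a cusp form and $g|T_p=\nu_pg$, then $\nu_p$ is algebraic over $\Q(\sqrt p,p^\lambda)$.
\end{prop}

\begin{proof}
Write $\alpha_\ell\sigma=\sigma_\ell\left(\begin{smallmatrix}a_\ell&*\\0&d_\ell\end{smallmatrix}\right)$ with
$\sigma_\ell\in\SL$ and $\{a_\ell,d_\ell\}=\{1,p\}$. Evaluating $\nu_pg=g|T_p$ at $\sigma(x+iy)$ and averaging over
$0\le x\le Np$ gives
$$
\nu_p\,c_\sigma(y)=p^{-1/2}\sum_\ell c_{\sigma_\ell}(a_\ell y/d_\ell).
$$
By \eqref{laplace}, each $c_\sigma$ is a linear combination of $y^{1/2+\lambda}$ and $y^{1/2-\lambda}$, or of
$y^{1/2}\log y$ and $y^{1/2}$ if $\lambda=0$. Choose one of the two functions that appears in some $c_\sigma$, taking
the logarithmic one if possible, and let $v_\sigma$ be its coefficient in $c_\sigma$. Then
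$\nu_pv_\sigma=p^{-1/2}\sum_\ell(a_\ell/d_\ell)^{1/2\pm\lambda}v_{\sigma_\ell}$ for all $\sigma\in\Gamma\backslash\SL$.
So $\nu_p$ is an eigenvalue of a finite matrix over $\Q(\sqrt p,p^\lambda)$.
\end{proof}

We recall the standard facts about a cusp form $g\neq0$ in $M_\lambda(N)$; see \cite[Chapters 3, 4 and Appendix
B]{Iw}. It is bounded. Its eigenvalue $1/4-\lambda^2$ is real and positive, so that $|\re\lambda|<1/2$. It has an
expansion
\begin{equation}\label{fourier}
g(x+iy)=\sum_{n\ne0}a_n\,\kappa(|n|y)\,e^{2\pi inx},\qquad \kappa(y):=\sqrt y\,K_\lambda(2\pi y),
\end{equation}
and decays exponentially, with its derivatives, as $y\to\infty$. The function $\kappa$ decays exponentially at
$\infty$ and is $O(y^\epsilon)$ at $0$ for some $\epsilon>0$. For $\re t>0$ its Mellin transform is a product of
values of the gamma function:
\begin{equation}\label{mellin}
\int_0^\infty\kappa(y)\,y^{t-1}dy=\tfrac14\,\pi^{-t-1/2}\,
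\Gamma\big(\tfrac{t+1/2+\lambda}{2}\big)\,\Gamma\big(\tfrac{t+1/2-\lambda}{2}\big)\neq0 .
\end{equation}

\subsection{}\label{2.3}
In this subsection and the next, $\mu$ is any complex number with $|\re\mu|<1$, and $t:=(1+\mu)/2$. Thus $0<\re t<1$.

Let $g$ be a bounded solution of \eqref{laplace} on $\HH$, not necessarily $\Gamma$-invariant. Then so is
$g\circ\gamma$ for every $\gamma\in\GL$. Put
$r_\theta:=\left(\begin{smallmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{smallmatrix}\right)$ and
$g_\theta:=g\circ r_\theta$.

\begin{dfn}\label{d2}
For $\theta\in\bT$, $x+iy\in\HH$ and $m=1,2$, put
$$
J_g(\theta,x+iy):=\int_y^\infty g_\theta(x+iu)\,\frac{du}{u^{t+1}},\qquad
I_mg(\theta):=(\partial_x^{m-1}J_g)(\theta,i).
$$
\end{dfn}

\begin{lem}\label{l2}
The function $I_1g$ is continuous, $I_2g$ is $C^1$, and
$$
J_g(\theta,x+iy)=I_1g(\theta)+x\,I_2g(\theta)+R(\theta,x+iy),
$$
where $R$ and $\partial_xR$ are $C^2$ on $\bT\times\HH$.
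\end{lem}

\begin{proof}
The functions $w\mapsto g_\theta(x+yw)$ are solutions of the elliptic equation \eqref{laplace} with a common bound. By
the interior estimates, their derivatives of any given order at $w=i$ have a common bound too. That is,
$\partial_x^k\partial_y^lg_\theta=O(y^{-k-l})$ uniformly on $\bT\times\HH$.

Since $r_\epsilon z=z-\epsilon(1+z^2)+O(\epsilon^2)$, we have $\partial_\theta g_\theta=Dg_\theta$ with
$D:=(y^2-x^2-1)\partial_x-2xy\,\partial_y$. The operator $\partial_x^bD^a$ is a sum of terms
$P(x,y)\,\partial_x^k\partial_y^l$, where $P$ is a polynomial of degree at most $k+l+a-b$. Hence
$$
\partial_x^b\partial_\theta^a\,g_\theta(x+iy)=O(y^{a-b})\qquad\text{for $y\ge1$ and bounded $x$.}
$$
As $\re t>0$, these derivatives can be integrated against $y^{-t-1}dy$ over $[1,\infty)$ whenever $a\le b$. By
differentiation under the integral sign, $I_1g$ is continuous, $I_2g$ exists and is $C^1$, and
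$Q(\theta,x):=\partial_x^2J_g(\theta,x+i)$ exists and is $C^2$. Taylor's formula in $x$ now gives the lemma, with
\[
R(\theta,x+iy)=\int_0^x(x-\xi)\,Q(\theta,\xi)\,d\xi+\int_y^1g_\theta(x+iu)\,\frac{du}{u^{t+1}}.\qedhere
\]
\end{proof}

\begin{prop}\label{p2}
For each $\gamma\in\GL$ there is a smooth function $\beta$ on $\bT$ such that, modulo $C^2(\bT)$,
\begin{align*}
I_1(g|\gamma)&\equiv(I_1g)|_{\mu,1}\gamma+\beta\cdot\big((I_2g)|_{\mu,1}\gamma\big),\\
I_2(g|\gamma)&\equiv(I_2g)|_{\mu,2}\gamma .
\end{align*}
\end{prop}

\begin{proof}
Put $\rho=\rho(\theta):=j(\gamma,\theta)^2/\det\gamma$, so that
$$
f|_{\mu,m}\gamma=(\det\gamma)^{-1/2}\,\rho^{\,t+m-1}\,f\circ\gamma .
$$
The first column of $r_{\gamma.\theta}^{-1}\gamma r_\theta$ is $\pm\binom{j(\gamma,\theta)}{0}$. This matrix therefore
acts on $\HH$ as $z\mapsto\rho z+\beta$, with $\beta=\beta(\theta)$ real and smooth. So
$(g\circ\gamma)_\theta(z)=g_{\gamma.\theta}(\rho z+\beta)$, and rescaling the variable of integration gives
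$$
J_{g|\gamma}(\theta,z)=(\det\gamma)^{-1/2}\,\rho^t\,J_g(\gamma.\theta,\rho z+\beta).
$$
Evaluate this identity and its $x$-derivative at $z=i$. By Lemma \ref{l2},
\begin{align*}
I_1(g|\gamma)(\theta)&=(\det\gamma)^{-1/2}\rho^{t}\,
\big(I_1g(\gamma.\theta)+\beta\,I_2g(\gamma.\theta)+R(\gamma.\theta,\beta+i\rho)\big),\\
I_2(g|\gamma)(\theta)&=(\det\gamma)^{-1/2}\rho^{t+1}\,
\big(I_2g(\gamma.\theta)+(\partial_xR)(\gamma.\theta,\beta+i\rho)\big),
\end{align*}
and the terms involving $R$ are $C^2$ in $\theta$.
\end{proof}

\subsection{}\label{2.4}
The next statement will ensure that our cohomology class is not zero. Its proof ends with the unfolding argument of
Rankin and Selberg.

\begin{prop}\label{p3}
If $g\in M_\lambda(N)$ is a non-zero cusp form, then $I_1g\notin C^1(\bT)$.
\end{prop}

\begin{proof}
Suppose that $I_1g$ is $C^1$. Then so is $J_g$, by Lemma \ref{l2}. For $x=\cot\theta$ with $0<\theta<\pi$, and
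$q:=1+x^2$, we have $r_\theta(-x+iu)=x+iq/u$. The substitution $y=q/u$ gives
$$
E(x):=\int_0^\infty g(x+iy)\,y^{t-1}dy=q^t\,J_g(\theta,-x+iq)+\int_1^\infty g(x+iy)\,y^{t-1}dy .
$$
The last integral is smooth in $x$, so the periodic function $E$ is $C^1$. By \eqref{fourier} and \eqref{mellin}, its
$n$-th Fourier coefficient, for $n\ne0$, is a fixed non-zero multiple of $a_n|n|^{-t}$. Bessel's inequality for $E'$
and $\re t<1$ now give $\sum|a_n|^2<\infty$. Hence
$$
\int_0^\infty\!\!\int_0^1|g(x+iy)|^2\,\frac{dx\,dy}{y}
=\sum_{n\ne0}|a_n|^2\int_0^\infty|\kappa(y)|^2\,\frac{dy}{y}<\infty .
$$
With $\Gamma_\infty$ the stabilizer of $\infty$ in $\Gamma$, the left side equals
$$
\int_{\Gamma\backslash\HH}|g(z)|^2\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\im(\gamma z)\ \frac{dx\,dy}{y^2}.
$$
The inner sum is $\sum y/|cz+d|^2$, taken over the coprime pairs $(c,d)\equiv(0,1)\bmod N$ (up to sign if $N\le2$).
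These pairs have positive density in $\Z^2$, so the sum diverges for every $z$. Thus $g=0$, a contradiction.
\end{proof}

\subsection{}\label{2.5}
{\it Proof of Theorem \ref{t1}:} Let $0\ne g\in M_\lambda(N)$ satisfy $g|T_p=\nu_pg$ for all $p$. For both values of
$\mu$ the field $F_\mu$ contains $\sqrt p$ and $p^\lambda$. So if $g$ is not a cusp form, the first alternative holds
by Proposition \ref{p1}.

Let $g$ be a cusp form. Then $|\re\mu|\le2|\re\lambda|<1$, so \ref{2.3} and \ref{2.4} apply. Put
$$
m:=\begin{cases}1&\text{if }I_2g\in W,\\ 2&\text{if }I_2g\notin W,\end{cases}\qquad f:=I_mg\in C_{\mu,m}.
$$
Then $f\notin W$; for $m=1$ this follows from Proposition \ref{p3}, as $W\subseteq C^1(\bT)$. Proposition \ref{p2}
gives
$$
f|_{\mu,m}\gamma\equiv I_m(g|\gamma)\pmod W\qquad\text{for all }\gamma\in\Delta_1(N),
$$
because $W$ contains $C^2(\bT)$ and, when $m=1$, also the term $\beta\cdot((I_2g)|_{\mu,1}\gamma)$. Taking
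$\gamma\in\Gamma$, we see that the class of $f$ is a non-zero element of $(C_{\mu,m}/W_{\mu,m})^\Gamma$. Taking
$\gamma=\alpha_\ell$ and summing over $\ell$, we see that $T_p$ sends this class to that of $I_m(g|T_p)=\nu_pf$. By
Lemma \ref{l1}, $\Phi$ occurs in $H^1(\Gamma,W_{\mu,m})$. \qed
\medskip

\noindent{\bf Remarks:} The following observations are not used in the proof.

The space $A$ of \ref{2.1} is not stable under
$\gamma=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\in\Gamma$. Suppose it were. Dividing by the smooth
factor, we would have $f\circ\gamma\in A$ for all $f\in A$. Differentiating, we would find that composition with
$\gamma$ preserves the class of absolutely convergent Fourier series. By the theorem of Beurling and Helson \cite{BH},
only affine maps of the circle do this. But $\theta\mapsto\gamma.\theta$ has the non-constant derivative
$j(\gamma,\theta)^{-2}$.

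For $W=C^1(\bT)$, Lemma \ref{l2} shows that the proof always gives $m=1$.

For cusp forms we used only that $|\re\mu|<1$, and no relation between $\mu$ and $\lambda$. Fix such a $\mu$, for
instance $\mu=0$, and an admissible $W$. Then every cuspidal system of level $N$, whatever its Laplace eigenvalue,
occurs in $H^1(\Gamma,W_{\mu,1})$ or in $H^1(\Gamma,W_{\mu,2})$. There are infinitely many such systems: $\SL$ has
infinitely many linearly independent cuspidal Hecke eigenforms \cite{Iw}, and each is determined up to a scalar by
almost all of its Hecke eigenvalues \cite{JS}. So at least one of the two cohomology spaces has infinite dimension,
contrary to the conjecture tentatively put forward at the end of \cite{K}.

\end{document}
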